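\documentclass[aps,prd]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\no{\nonumber}
\def\E{\mathrm{e}}
\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}
\def\M{\mathcal{M}}

\begin{document}
\title{The least flexing of the arms of LISA: an area law and nearly equal arms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The arms of a triangle of side $l$, orbiting the Sun at distance $R$, flex at second order in $l/R$. The best known Keplerian orbits for LISA have a peak to peak flexing $l^2/(2\sqrt3R)$, which has been shown to be optimal only within restricted families. We prove that, for a small triangle of area $A$, the flexings of the three arms add up to at least $2A/R$ to leading order. No symmetry is assumed, the orbits may be eccentric and the spacecraft may drift. The bound is attained for every non-obtuse shape. What can still be reduced is the difference between two arms, which governs the laser noise of a Michelson measurement. Earlier orbits bring this mismatch down to order $l^3/R^2$. We show that closing the angle between the arms from $60^\circ$ to $45.24^\circ$ removes that order too and leaves $7.5\times10^{-4}\,l^4/R^3$. For $l=2.5\times10^6$ km this is 9 m, against 9800 km for the standard orbits and 1.2 km for the best equilateral ones. We prove that no nearly rigid Keplerian triangle with equal periods does better. Only the field of the Sun is included.
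\end{abstract}

\maketitle

\section{Introduction \label{SC:1}}

LISA will observe gravitational waves with laser links between three freely falling spacecraft, which form a triangle of side $l$ at $R=1$ AU from the Sun. Suitable orbits keep the armlengths $l_{jk}$ constant to first order in $l/R$ \cite{DNKV}. At second order the arms flex. The flexing shifts the beat notes and spoils the cancellation of laser noise by time-delay interferometry (TDI) \cite{TEA}. In a Michelson measurement it is the difference between two arms that matters. The laser noise is proportional to $l_{12}-l_{13}$ in the plain Michelson combination, and to $l_{12}\dot l_{13}-l_{13}\dot l_{12}$ after first generation TDI.

Nayak, Koshti, Dhurandhar and Vinet \cite{NKDV} reduced the peak to peak flexing of each arm to $l^2/(2\sqrt3R)$ by adjusting the tilt of the triangle. Their orbits are the starting point of the present mission analysis \cite{MJ}. Their optimality argument is local. It takes an equilateral triangle centred on a circular orbit, gives all spacecraft the same along-track constant and excludes drift, and its last step is numerical. Higher order expansions were developed in \cite{Sw,WHQ}, and a right-angled triangle was studied in \cite{DPB}. Yang \cite{Y} varied the three eccentricities and inclinations numerically, found essentially the same flexing, and suggested that the symmetric solution is the global optimum of that problem.

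The work closest to ours is that of Deligiannis and Apostolatos \cite{DA}. By breaking the symmetry of the equilateral formation they removed the annual term from two arms, at the expense of the third. These two arms then flex by $l^2/(32\sqrt3R)$ and are equal up to an undetermined term of order $l^3/R^2$.

We go beyond these results in two directions. Let $\Delta_{jk}=\max l_{jk}-\min l_{jk}$, and define the mismatch $\M=\max|l_{12}-l_{13}|$. The bounds below hold for all Keplerian triangles that are rigid to first order, in the sense made precise in section \ref{SC:3}.
\begin{itemize}
\item If the periods are equal, or if the spacecraft are followed for at least 18 months, a triangle of area $A$ obeys the \emph{area law}
\be
\Delta_{12}+\Delta_{23}+\Delta_{31}\ \ge\ \frac{2A}{R}-O(l^3/R^2)\,.
\label{area}
\ee
Equality is attained for every non-obtuse shape. Hence the value found in \cite{NKDV} is the global optimum to leading order, and no change of shape lowers the total flexing at fixed area.
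\item If the periods are equal and the angle at spacecraft 1 is $\gamma$, the least mismatch is
\be
|\kappa_4(\gamma)|\,\frac{l^3}{R^2}+O(l^4/R^3)\,,\qquad
\kappa_4(\gamma)=\frac{\tan(\gamma/2)}{768}\left(6-5\cos\gamma-5\cos^2\gamma\right).
\label{k4}
\ee
\item The coefficient $\kappa_4$ vanishes at one angle, given by $\cos\gamma_*=(\sqrt{145}-5)/10$, or $\gamma_*\simeq45.24^\circ$. The least mismatch over all angles is reached there and equals
\be
\kappa_5(\gamma_*)\,\frac{l^4}{R^3}+O(l^5/R^4)\,,\qquad
\kappa_5(\gamma)=\frac{5\sin(\gamma/2)\,(11-4\cos\gamma)}{12288\,(1+\cos\gamma)}\,,
\label{k5}
\ee
with $\kappa_5(\gamma_*)\simeq7.5\times10^{-4}$. This is a full order in $l/R$ below the mismatch of \cite{DA}.
\end{itemize}

Section \ref{SC:2} constructs the orbits with nearly equal arms. Section \ref{SC:3} shows that every nearly rigid triangle is described by the same expansions. Section \ref{SC:4} uses this to prove the lower bounds, and also the optimality of the two-arm flexing of \cite{DA}. As in \cite{NKDV,DA}, the spacecraft move in the Newtonian field of the Sun alone, and the armlengths are instantaneous distances.

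\section{Equalising two arms by changing the opening angle \label{SC:2}}

We use units in which $R$ and the orbital frequency $\Omega$ are 1. A bar denotes complex conjugation.

\subsection{The exact orbits \label{SC:2A}}

Take heliocentric coordinates $\{X,Y,Z\}$ and an ellipse in the $X$--$Y$ plane with its aphelion at longitude $\varpi$,
\be
X+iY=a\,\E^{i\varpi}\left(\cos\psi+e+i\beta\sin\psi\right),\qquad
\psi+e\sin\psi=a^{-3/2}t+\lambda-\varpi\,,
\ee
where $\beta=\sqrt{1-e^2}$. Tilt it through an angle $\epsilon$ about a horizontal axis through the Sun, so that its plane rises most steeply at longitude $\varpi'$. We label the orbit by
\be
\zeta=2e\,\E^{-i\varpi}\,,\qquad
\nu=\sin\epsilon\;\E^{-i\varpi'}-\frac{\sqrt3}{2}\,\zeta\,,\qquad
\lambda\,,\qquad b=a-1\,.
\ee
These are non-singular elements. They are coordinates on all orbits near the reference circle $X+iY=\E^{it}$, and the position is real analytic in them. The Clohessy-Wiltshire (CW) coordinates \cite{CW} are given by $1+x+iy=(X+iY)\E^{-it}$ and $z=Z$.

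For $b=0$, rotational invariance shows that $x,y,z$ are convergent power series in $\lambda$, $u=\zeta\E^{it}$, $\nu\E^{it}$ and their conjugates, with no other dependence on time. This is the classical d'Alembert property.

When $\nu=\lambda=b=0$ we have $\sin\epsilon=\sqrt3e$, and the aphelion is the highest point. Put $v=u/4$ and $W=\frac12e\,\E^{i\psi}$. Then $e^2=4v\bar v$, Kepler's equation becomes $W=v\exp(\bar W-W)$, and the orbit is exactly
\bea
1+x+iy&=&\frac{1+\beta}{2}\exp(\bar W-W)+2\bar v+\frac{2\bar v\bar W}{1+\beta}
-\frac{6\bar v\,(W+\bar W+e^2)}{1+\cos\epsilon}\,,\no\\
z&=&\sqrt3\,(W+\bar W+e^2)\,.
\label{exact}
\eea
The first three terms of the first line describe the untilted ellipse. The last is $-(1-\cos\epsilon)(\cos\psi+e)\E^{-i(t-\varpi)}$.

\subsection{The armlengths to second order \label{SC:2B}}

In this section the elements of the three spacecraft have the sizes
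\be
\zeta_k=O(l)\,,\qquad \nu_k,\ \lambda_k,\ b_k=O(l^2)\,.
\label{sizes}
\ee
We insert $W=v-v^2+v\bar v+\dots$ in Eq.~(\ref{exact}) and add the terms linear in $\nu,\lambda,b$:
\bea
x+iy&=&3\bar v-v+\tfrac32v^2-\tfrac52\bar v^2-5v\bar v+b+i\left(\lambda-\tfrac32bt\right)+O(l^3)\,,\no\\
z&=&\sqrt3\left(v+\bar v-v^2-\bar v^2+6v\bar v\right)+\Re(\nu\E^{it})+O(l^3)\,.
\label{second}
\eea
To first order the motion lies in the plane $z=\sqrt3x$. The displacement normal to this plane is $O(l^2)$ and changes the armlengths only by $O(l^3)$. Within the plane we use the complex coordinate $q=\frac12x+\frac{\sqrt3}{2}z-iy$, for which
\be
q=u+\frac{13}{32}|u|^2-\frac{15}{64}u^2+\frac1{64}\bar u^2
+\frac{\sqrt3}{2}\Re(\nu\E^{it})+\frac b2-i\left(\lambda-\frac32bt\right)+O(l^3)\,.
\ee
Thus the formation is, to first order, the triangle $\zeta_1\zeta_2\zeta_3$ turning about the origin.

We describe the arm $jk$ by its vector and its midpoint,
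\be
w=\zeta_j-\zeta_k=L\,\E^{i\phi}\,,\qquad m=\tfrac12(\zeta_j+\zeta_k)=(p+ih)\,\E^{i\phi}\,,
\ee
and set $\chi=t+\phi$, $\lambda_{jk}=\lambda_j-\lambda_k$, and likewise $\nu_{jk}$, $b_{jk}$. We have $|u_j|^2-|u_k|^2=2Lp$ and $u_j^2-u_k^2=2L(p+ih)\E^{2i\chi}$. Projecting $q_j-q_k$ on the direction $\E^{i\chi}$ gives
\be
l_{jk}=L+f_{jk}(\chi)+\frac{\sqrt3}{2}\cos\chi\;\Re(\nu_{jk}\E^{it})
+\frac{b_{jk}}{2}\left(\cos\chi+3t\sin\chi\right)+O(l^3)\,,
\label{arm}
\ee
where
\be
f_{jk}(\chi)=\frac{L}{32}\Big[p\,(11\cos\chi+\cos3\chi)+h\,(15\sin\chi-\sin3\chi)\Big]-\lambda_{jk}\sin\chi\,.
\label{f}
\ee
For an equilateral triangle centred at the origin, $p=0$ and $|h|=l/(2\sqrt3)$. With $\nu=\lambda=b=0$ we then recover the optimal flexing curve of \cite{NKDV}.

\subsection{The higher harmonics \label{SC:2C}}

Now let all $b_k=0$. By the d'Alembert property and (\ref{sizes}), the $n$th harmonic of $l_{jk}^2$ has the form
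\be
\Re\big(H_n\E^{int}\big)+O(l^{n+1})\,,
\label{top}
\ee
where $H_n$ is a homogeneous polynomial of degree $n$ in $\zeta_j,\zeta_k$. Indeed, a term of frequency $n$ that contains a factor $\bar\zeta$, $\nu$, $\bar\nu$ or $\lambda$ is of order $l^{n+1}$ or smaller. So the small adjustments $\nu,\lambda$ cannot change $H_n$.

We can therefore find $H_n$ by treating $v$ and $\bar v$ as independent and setting $\bar v=0$ in Eq.~(\ref{exact}) and its conjugate. Then $\bar W=0$, $\beta=\cos\epsilon=1$ and $W\exp W=v$. The Lagrange series for $W$ gives
\bea
1+x+iy&\to&W/v=1-v+\tfrac32v^2-\tfrac83v^3+\tfrac{125}{24}v^4+\dots\,,\no\\
1+x-iy&\to&v/W+2v-2vW=1+3v-\tfrac52v^2+\tfrac83v^3-\tfrac{33}{8}v^4+\dots\,,\no\\
z/\sqrt3&\to&W=v-v^2+\tfrac32v^3-\tfrac83v^4+\dots\,.
\eea
The squared distance is the product of the differences of the first two lines, plus three times the squared difference of the third. With $\sigma_n=(v_j^{n+1}-v_k^{n+1})/(v_j-v_k)$ it equals
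\be
(v_j-v_k)^2\left[\sigma_1-\left(\tfrac53\sigma_2+\tfrac34\sigma_1^2\right)
+\left(\tfrac{15}{4}\sigma_3+\tfrac53\sigma_1\sigma_2\right)+\dots\right].
\ee
Here $v_j-v_k=\frac14w\E^{it}$, $\sigma_1=\frac12m\E^{it}$, $\sigma_2=\frac1{16}(3m^2+\frac14w^2)\E^{2it}$ and $\sigma_3=\frac1{64}(4m^3+mw^2)\E^{3it}$. Adding the complex conjugate, we obtain
\be
H_3=\frac{mw^2}{16}\,,\qquad
H_4=-\frac{w^2\,(96m^2+5w^2)}{1536}\,,\qquad
H_5=\frac{5mw^2\,(60m^2+11w^2)}{6144}\,.
\label{H}
\ee
The value of $H_3$ agrees with Eq.~(\ref{f}). For the centred equilateral triangle $m^2=-w^2/12$, so $|H_4|=l^4/512=9e^4/32$, in agreement with Eq.~(2.16) of \cite{WHQ}.

\subsection{Optimal opening angle \label{SC:2D}}

Choose $b_k=0$, $\nu_1=\lambda_1=0$ and
\be
\zeta_1=\rho\,l\,,\qquad \zeta_2=\bar\zeta_3=l\big(\rho-\E^{i\gamma/2}\big)\,,\qquad
\nu_2=\bar\nu_3=l^2\hat\nu\,,\qquad \lambda_2=-\lambda_3=l^2\hat\lambda\,,
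\ee
with $\rho$ real and $0<\gamma<\pi$. The map $Y\to-Y$, $t\to-t$ preserves orbit 1 and exchanges orbits 2 and 3. Hence $l_{13}(t)=l_{12}(-t)$ exactly. If $l_{12}^2=\sum_n(c_n\cos nt+s_n\sin nt)$, then
\be
l_{12}^2-l_{13}^2=2\sum_{n\ge1}s_n\sin nt\,.
\label{diff}
\ee
We now remove the coefficients $s_n$ one after another.

For all values of the parameters, $l_{12}^2=l^2+O(l^3)$ and the $n$th harmonic is $O(l^n)$. So $s_1,s_2,c_2,s_3$ divided by $l^3$, and $s_4$ divided by $l^4$, are analytic in $(l,\gamma,\rho,\hat\lambda,\hat\nu)$, including at $l=0$. For arm 12 we have $w=l\E^{i\gamma/2}$ and $p+ih=l(\rho\E^{-i\gamma/2}-\frac12)$. At $l=0$, Eqs.~(\ref{arm}) and (\ref{f}) give
\bea
s_3/l^3&=&-\frac1{16}\left(\rho\sin\gamma-\frac12\sin\frac{3\gamma}{2}\right),\no\\
s_1/l^3&=&2\hat\lambda\cos\frac\gamma2-\frac1{32}\sin\frac\gamma2\left(52\rho\cos\frac\gamma2-11\right),\no\\
(c_2-is_2)/l^3&=&-\frac{\sqrt3}{2}\,\hat\nu\,\E^{i\gamma/2}\,.
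\label{system}
\eea
The Jacobian with respect to $(\rho,\hat\lambda,\hat\nu)$ is block triangular and non-singular. By the implicit function theorem, for small $l$ there are parameters, analytic in $l$ and $\gamma$, for which $s_1=s_2=s_3=c_2=0$ holds \emph{exactly}. Up to terms $O(l)$ they are
\be
\rho=\frac{1+2\cos\gamma}{4\cos(\gamma/2)}\,,\qquad
\hat\lambda=\frac{1+13\cos\gamma}{32}\tan\frac\gamma2\,,\qquad \hat\nu=0\,.
\label{par}
\ee
The orbits we propose use the exact roots, whose higher Taylor coefficients follow recursively from the same Jacobian.

With this $\rho$, the midpoint of arm 12 is $m=l\E^{-i\gamma}/(4\cos(\gamma/2))$ to leading order. Substitution in Eq.~(\ref{H}) gives
\bea
\Im H_4&=&\frac{l^4}{1536}\left(12\tan\frac\gamma2-5\sin2\gamma\right)=\kappa_4(\gamma)\,l^4\,,\no\\
\Im H_5&=&\frac{5\,l^5\sin\gamma}{24576\cos(\gamma/2)}\left(11-\frac{15\cos\gamma}{1+\cos\gamma}\right)=\kappa_5(\gamma)\,l^5\,.
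\label{ImH}
\eea
Since $s_n=-\Im H_n+O(l^{n+1})$, we find from Eq.~(\ref{diff}), after restoring units,
\be
l_{12}-l_{13}=-\kappa_4(\gamma)\,\frac{l^3}{R^2}\sin4\Omega t+O(l^4/R^3)\,.
\label{mis4}
\ee

The opening angle is still free. The function $s_4/l^4$ is analytic in $(l,\gamma)$ and equals $-\kappa_4(\gamma)$ at $l=0$. The only zero of $\kappa_4$ in $(0,\pi)$ is $\gamma_*$, and it is simple. A second use of the implicit function theorem gives an angle $\gamma_*+O(l/R)$ at which $s_4=0$ exactly. For these orbits
\be
l_{12}-l_{13}=-\kappa_5(\gamma_*)\,\frac{l^4}{R^3}\sin5\Omega t+O(l^5/R^4)\,.
\label{mis5}
\ee
Their parameters are $\rho\simeq0.6523$ and $\hat\lambda\simeq0.1322$. Equations (\ref{mis4}) and (\ref{mis5}) show that the values (\ref{k4}) and (\ref{k5}) are attained. We note the following points.
\begin{itemize}
\item The two arms still flex, but they flex together. By Eqs.~(\ref{f}) and (\ref{par}), both equal
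\be
l+\frac{l^2}{128R\cos(\gamma/2)}\Big[11(2\cos\gamma-1)\cos\Omega t+\cos3\Omega t\Big]+O(l^3/R^2)\,.
\ee
At $\gamma_*$ the peak to peak value is $0.093\,l^2/R$, which is 3.1 times smaller than in \cite{NKDV}.
\item At $\gamma=60^\circ$ the orbits reduce at second order to those of \cite{DA}, and their higher order tuning gives $\M=(\sqrt3/1024)\,l^3/R^2$. The orbits of \cite{NKDV} have $\hat\lambda=0$, for which Eq.~(\ref{system}) gives $\M=(15/64)\,l^2/R$. Table \ref{tab} compares the three cases.
\item At $\gamma_*$ the TDI residual $l_{12}\dot l_{13}-l_{13}\dot l_{12}$ is $O(\Omega\,l^5/R^3)$, against $O(\Omega\,l^4/R^2)$ in \cite{DA}. The price is a long-wavelength response smaller by the factor $\sin\gamma_*/\sin60^\circ\simeq0.82$.
\end{itemize}

\begin{table}[h]
\caption{Leading order values for $l=2.5\times10^6$ km and $R=1.5\times10^8$ km. \label{tab}}
\begin{tabular}{lccc}
\hline
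Orbits & $\Delta_{12}=\Delta_{13}$ & $\M$ & $\max|\dot l_{12}-\dot l_{13}|$\\
\hline
Symmetric, $60^\circ$ \cite{NKDV} & 12,000 km & 9800 km & 1.9 m/s\\
Eq.~(\ref{mis4}), $60^\circ$ & 750 km & 1.2 km & 0.94 mm/s\\
Eq.~(\ref{mis5}), $45.24^\circ$ & 3900 km & 8.7 m & 8.7 $\mu$m/s\\
\hline
\end{tabular}
\end{table}

\section{The general nearly rigid formation \label{SC:3}}

To obtain global bounds we must derive the sizes (\ref{sizes}) instead of assuming them. Fix constants $T\ge2\pi$, $e_0<1$, $\gamma_0>0$ and $C$. By a \emph{formation} we mean any three Keplerian orbits, followed for $0\le t\le T$, such that:
\begin{itemize}
\item orbit 1 has semi-major axis $R=1$ and eccentricity at most $e_0$;
\item at $t=0$ all angles of the triangle are at least $\gamma_0$;
\item every $\Delta_{jk}\le Cl^2$, where $l=l_{12}(0)$.
\end{itemize}
The area $A$ and the angle $\gamma$ are taken at $t=0$. The implied constants in the error terms depend only on $T,e_0,\gamma_0,C$. The last condition expresses rigidity to first order. It costs nothing in the area law, since for large $C$ a triangle that violates it satisfies (\ref{area}) trivially.

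We claim that for small $l$ every formation satisfies (\ref{sizes}) for a suitable reference circle, possibly after a reflection in the plane of orbit 1. It suffices to prove that any sequence of formations with $l\to0$ has a subsequence along which (\ref{sizes}) holds.

\subsection{Geodesic deviations of constant length \label{SC:3A}}

The scaled separations $(\mathbf r_j-\mathbf r_k)/l$ are bounded, and so are their second derivatives, by the equations of motion. Along a subsequence, orbit 1 converges and the scaled separations converge with their first derivatives. The limits $\boldsymbol\eta_{jk}$ solve the geodesic deviation equation along the limiting orbit. They form a non-degenerate triangle and have constant lengths on $[0,T]$, hence for all $t$ by analyticity.

Suppose first that the limiting orbit has $0<e<1$. In its own axes it is $\mathbf r=(\cos\psi+e,\,\beta\sin\psi,\,0)$, with $r=1+e\cos\psi$. Every deviation is a variation of the orbital elements. A variation of $a$ grows without bound and is excluded. There remain a rotation $\boldsymbol\omega$, a time shift $\tau$ and a variation $\delta e$, so that
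\be
\boldsymbol\eta=\mathbf P+\frac Qr\,\partial_\psi\mathbf r\,,\qquad
\mathbf P=\boldsymbol\omega\times\mathbf r+\delta e\,\partial_e\mathbf r\,,\qquad
Q=\tau-\delta e\sin\psi\,,
\ee
where $\partial_e$ is taken at fixed $\psi$. Now $|\partial_\psi\mathbf r|^2=r(2-r)$ and $\mathbf P\cdot\partial_\psi\mathbf r=r(\beta\omega_3-\delta e\sin\psi)$. Hence $|\boldsymbol\eta|^2$ is a trigonometric polynomial in $\psi$ plus $2Q^2/r$.

If $|\boldsymbol\eta|$ is constant, $Q$ must vanish at the complex zeros of $r$, where $\sin\psi=\pm i\beta/e$. This forces $\tau=\delta e=0$, so $\boldsymbol\eta=\boldsymbol\omega\times\mathbf r$. The lengths of this vector at aphelion and perihelion are in the ratio $(1+e):(1-e)$, so they can be equal only if both vanish. Thus $\boldsymbol\eta=0$, a contradiction.

The limiting orbit is therefore circular. The bounded solutions of the CW equations are
\be
x=\tfrac12\Re(\zeta\E^{it})\,,\qquad y=\lambda-\Im(\zeta\E^{it})\,,\qquad z=\Re(\xi\E^{it})\,.
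\ee
The first and second harmonics of $x^2+y^2+z^2$ vanish exactly when $\lambda\zeta=0$ and $\xi^2=\frac34\zeta^2$. So a solution of constant length lies in one of three linear spaces: the along-track offsets $\zeta=\xi=0$, or one of the two familiar tilted families $\lambda=0$, $\xi=\pm\frac{\sqrt3}{2}\zeta$.

These spaces are linearly independent, and the three non-zero solutions $\boldsymbol\eta_{12},\boldsymbol\eta_{23},\boldsymbol\eta_{31}$ add up to zero. Hence all three lie in the same space. Along-track offsets would be collinear, so this space is a tilted family. After a reflection we may take the plus sign.

\subsection{The size of the elements \label{SC:3B}}

Choose the reference circle so that $\nu_1=\lambda_1=b_1=0$. This amounts to tilting the reference plane away from orbit 1 by $\arcsin(\sqrt3e_1)$ and fixing the origin of longitude. Put
\be
\mu=l+|\zeta_1|\,,\qquad N=\max_k\big(|\nu_k|+|\lambda_k|+|b_k|\big)\,.
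\ee
By section \ref{SC:3A}, $\mu\to0$, $N=o(l)$, and each $|\zeta_j-\zeta_k|$ is comparable to $l$.

We repeat the derivation of Eq.~(\ref{arm}) with these sizes. The omitted terms in $\mathbf r_j-\mathbf r_k$ are $O(l\mu^2+\mu N)$. Linearising its norm costs a further $O((l\mu+N)^2/l)$. So Eq.~(\ref{arm}) holds with the remainder $O(l\mu^2)+o(N)$.

In Eq.~(\ref{arm}), the six functions that multiply $Lp$, $Lh$, $\lambda_{jk}$, $b_{jk}$, $\Re\nu_{jk}$ and $\Im\nu_{jk}$ are linearly independent modulo constants. The secular term determines $b_{jk}$, the third harmonic $p$ and $h$, the second $\nu_{jk}$, and the first $\lambda_{jk}$. By compactness this independence is uniform in $\phi$. The condition $\Delta_{jk}\le Cl^2$ therefore implies
\be
l\,|m_{jk}|+|\nu_{jk}|+|\lambda_{jk}|+|b_{jk}|=O(l^2+l\mu^2)+o(N)\,.
\ee
Applied to arms 12 and 13, this gives $N=O(l^2+l\mu^2)$ and then $|m_{12}|=O(l+\mu^2)$. But $\mu\le|m_{12}|+O(l)$ and $\mu\to0$. Hence $\mu=O(l)$ and $N=O(l^2)$, which proves the claim.

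Equation (\ref{arm}) thus holds for every formation. If the periods are equal, it may also be differentiated in time, and Eqs.~(\ref{top}) and (\ref{H}) hold as well.

\section{Establishing the optimality \label{SC:4}}

\subsection{The area law \label{SC:4A}}

For each arm,
\be
L(p+ih)=m\bar w=\tfrac12\left(|\zeta_j|^2-|\zeta_k|^2\right)+i\,\Im(\bar\zeta_j\zeta_k)\,.
\ee
We sum over the arms 12, 23 and 31. The real parts cancel, as do the $\lambda_{jk}$ and the $b_{jk}$. The imaginary parts add up to twice the signed area of the triangle $\zeta_1\zeta_2\zeta_3$, which is $\pm2A+O(l^3)$. Equation (\ref{f}) then yields the sum rule
\be
f_{12}(\chi)+f_{23}(\chi)+f_{31}(\chi)=\pm\frac{A}{16}\,(15\sin\chi-\sin3\chi)+O(l^3)\,,
\label{sum}
\ee
in which all three functions are evaluated at the same argument. Every adjustable element has dropped out.

Let the periods be equal. Then Eq.~(\ref{arm}) gives
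\be
l_{jk}(t)-l_{jk}(t+\pi)=2f_{jk}(\chi)+O(l^3)\,.
\label{odd}
\ee
Let $\|\cdot\|$ denote the peak to peak variation, the r.m.s.\ variation, or the peak to peak value of the time derivative. Each is a seminorm invariant under time shifts, so $\|l_{jk}\|\ge\|f_{jk}\|-O(l^3)$. The triangle inequality applied to (\ref{sum}) gives
\be
\|l_{12}\|+\|l_{23}\|+\|l_{31}\|\ \ge\ \frac{A}{16R}\,\|15\sin\Omega t-\sin3\Omega t\|-O(l^3/R^2)\,.
\label{norms}
\ee
For the three measures the main term is, respectively,
\be
\frac{2A}{R}\,,\qquad \frac{\sqrt{113}}{16}\,\frac AR\,,\qquad 2\sqrt{\frac23}\;\frac{A\Omega}{R}\,.
\ee

Now allow unequal periods, with $T\ge3\pi$. At the instants when $\cos\chi=0$, Eq.~(\ref{arm}) reads
\be
l_{jk}=L+K_{jk}(t)\sin\chi+O(l^3)\,,\qquad K_{jk}(t)=\tfrac12Lh-\lambda_{jk}+\tfrac32b_{jk}t\,.
\ee
For each arm there are three such instants $t_0$, $t_0+\pi$, $t_0+2\pi$ with $0\le t_0\le\pi$, and $\sin\chi$ alternates in sign between them. Since $K_{jk}$ is affine in $t$, comparing successive instants gives $\Delta_{jk}\ge2|K_{jk}(t)|-O(l^3)$ at $t=t_0+\pi/2$ and at $t=t_0+3\pi/2$. By convexity the same holds at all times in between, and in particular at $t=3\pi/2$. At this common time the three $K_{jk}$ add up to $\pm A+O(l^3)$. This completes the proof of (\ref{area}).

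For equality, put the circumcentre of $\zeta_1\zeta_2\zeta_3$ at the origin and take $\nu_k=\lambda_k=b_k=0$. Then $p=0$ for each arm. If the triangle is not obtuse, the three values of $h$ have the same sign or vanish. The $f_{jk}$ are then multiples of one function with coefficients of one sign, and all three bounds (\ref{norms}) are attained together.

For an equilateral triangle $2A/3=l^2/(2\sqrt3)$, so at least one arm always flexes as much as in \cite{NKDV}, to leading order. Two comparisons with earlier work are useful.
\begin{itemize}
\item Table 1 of \cite{DPB} lists flexings of 3340, 3340 and 2 km for a right-angled triangle with legs of $10^6$ km. Their sum is 6682 km, while $2A/R=6685$ km.
\item For the centred equilateral triangle, the first harmonic of (\ref{sum}) is implicit in Eq.~(19) of \cite{DA}. In the notation and units of that paper, the annual amplitudes are $2\chi_2$, $2\chi_3$ and $270-2(\chi_2+\chi_3)$. Their Eq.~(21) prints the last as $156-(\chi_2+\chi_3)$, which would violate (\ref{area}), but this does not follow from their Eqs.~(19) and (20).
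\end{itemize}

\subsection{The flexing of two arms \label{SC:4B}}

From here on the periods are equal. Suppose that arms 12 and 13 have the same length up to $O(l^2)$. After a shift of the time origin, and an exchange of the labels 2 and 3 if needed,
\be
w_{12}=l\E^{i\gamma/2}+O(l^2)\,,\qquad w_{13}=l\E^{-i\gamma/2}+O(l^2)\,,\qquad m_{1k}=\zeta_1-\tfrac12w_{1k}\,,
\label{iso}
\ee
where $\zeta_1$ may be complex. It follows that
\be
h_{13}-h_{12}=\tan(\gamma/2)\,(l+p_{12}+p_{13})+O(l^2)\,.
\label{hp}
\ee
For any arm, Eq.~(\ref{f}) gives the two identities
\be
f\left(\frac\pi2\right)-2f\left(\frac\pi2\mp\frac\pi3\right)=\frac{L}{32}\left(3h\mp11\sqrt3\,p\right).
\ee
Together with (\ref{odd}) they imply $\Delta\ge\frac{L}{16}\big(|h|+\frac{11}{\sqrt3}|p|\big)-O(l^3)$. If $\tan(\gamma/2)\le11/\sqrt3$, which covers all angles up to $162^\circ$, Eq.~(\ref{hp}) now gives
\be
\max(\Delta_{12},\Delta_{13})\ \ge\ \frac{l^2}{32R}\tan\frac\gamma2-O(l^3/R^2)\,.
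\ee
Equality holds for $p_{1k}=0$, $\nu_k=0$ and $\lambda_{1k}=15\,l\,h_{1k}/32$, which leaves only the third harmonic. At $60^\circ$ the bound is the value reached in \cite{DA}, which is therefore optimal.

\subsection{The mismatch \label{SC:4C}}

To prove the lower bounds in (\ref{k4}) and (\ref{k5}) we may assume $\M=O(l^3)$, as otherwise there is nothing to show. Then (\ref{iso}) holds and $g=l_{12}^2-l_{13}^2$ is $O(l^4)$. By Eq.~(\ref{H}), the third harmonic of $g$ imposes
\be
\zeta_1\left(w_{12}^2-w_{13}^2\right)=\tfrac12\left(w_{12}^3-w_{13}^3\right)+O(l^4)\,.
\ee
Since $\sin\gamma$ is bounded away from zero, this fixes $\zeta_1=\rho\,l+O(l^2)$, with $\rho$ given by Eq.~(\ref{par}). So the mirror symmetry assumed in section \ref{SC:2D} is forced at leading order. By Eqs.~(\ref{top}) and (\ref{ImH}), the fourth and fifth harmonics of $g$ have amplitudes $2|\kappa_n(\gamma)|\,l^n+O(l^{n+1})$, for $n=4,5$.

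The average
\be
\frac1{2n}\sum_{j=0}^{2n-1}(-1)^j\,g\left(t+\frac{j\pi}{n}\right)
\ee
retains only the harmonics $n,3n,5n,\dots$ of $g$, and all but the first of these are $O(l^{3n})$. Its modulus is at most $\max|g|$. Dividing by $l_{12}+l_{13}=2l+O(l^2)$, we obtain
\be
\M\ \ge\ |\kappa_n(\gamma)|\,l^{n-1}-O(l^n)\,,\qquad n=4,5\,.
\ee
The case $n=4$ is the lower bound in (\ref{k4}). If moreover $\M=O(l^4)$, it shows that $\kappa_4(\gamma)=O(l)$, so that $\gamma=\gamma_*+O(l)$. The case $n=5$ then gives the lower bound in (\ref{k5}).

The orbits of section \ref{SC:2D} are therefore optimal to leading order. In particular, no sufficiently small formation with equal periods has two exactly equal arms.

\section{Concluding Remarks \label{SC:CR}}

We have determined how rigid a small triangle can be in the field of the Sun. Its total flexing is at least $2A/R$, whatever the shape and the orbital elements. The three-arm flexing of \cite{NKDV} therefore cannot be lowered at leading order. It can only be shared differently among the arms, and two arms of an equilateral triangle can be relieved by at most a factor of 16.

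The difference between two arms is not limited by the area law. Its first three harmonics can be removed at any opening angle, and the fourth can be removed as well at $45.24^\circ$. The fifth cannot be removed, and it sets the minimum mismatch of $7.5\times10^{-4}\,l^4/R^3$.

These results are asymptotic in $l/R$, and we have not computed the constants in the error terms. We have also left out the planets and light travel time corrections. Near the Earth, planetary perturbations are far larger than the smallest entries of Table \ref{tab} \cite{DPB,MJ}. Those entries give the floor set by the Sun and are not predictions for the mission. How much of the gain survives with the Earth included remains open.

\begin{thebibliography}{99}
\bibitem{DNKV} S. V. Dhurandhar, K. R. Nayak, S. Koshti and J.-Y. Vinet, Class. Quantum Grav. {\bf 22}, 481 (2005).
\bibitem{TEA} M. Tinto, F. B. Estabrook and J. W. Armstrong, Phys. Rev. D {\bf 69}, 082001 (2004).
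\bibitem{NKDV} K. R. Nayak, S. Koshti, S. V. Dhurandhar and J.-Y. Vinet, \emph{Reducing the flexing of the arms of LISA}, arXiv:gr-qc/0507105.
\bibitem{MJ} W. Martens and E. Joffre, \emph{Trajectory design for the ESA LISA mission}, arXiv:2101.03040.
\bibitem{Sw} T. H. Sweetser, \emph{Epicycles and oscillations: the dynamics of the LISA orbits} (American Astronautical Society, 2006).
\bibitem{WHQ} B. Wu, C.-G. Huang and C.-F. Qiao, \emph{Analytical analysis on the orbits of Taiji spacecrafts}, arXiv:1907.06178.
\bibitem{DPB} F. De Marchi, G. Pucacco and M. Bassan, Class. Quantum Grav. {\bf 29}, 035009 (2012), arXiv:1107.2872.
\bibitem{Y} Y. Yang, \emph{On optimal LISA orbit design}, arXiv:2501.00936.
\bibitem{DA} I. Deligiannis and T. A. Apostolatos, \emph{Minimizing the kinematical effects on LISA's performance}, arXiv:0804.2103.
\bibitem{CW} W. H. Clohessy and R. S. Wiltshire, J. Aerospace Sci. {\bf 27}, 653 (1960).
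\end{thebibliography}

\end{document}
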